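\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frv}{\mathfrak v}
\newcommand{\caP}{\mathcal P}
\newcommand{\caN}{\mathcal N}
\newcommand{\caE}{\mathcal E}
\newcommand{\caO}{\mathcal O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bs}{\backslash}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
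\newtheorem*{thmI}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the eigenvalues of infinite multiplicity of compact anti-de Sitter manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y=\Gamma\bs\mathrm{AdS}^{2n+1}$ be a compact standard anti-de Sitter manifold, with $n\geq2$. Mehdi and Olbrich left open whether its Laplacian can have an eigenvalue of infinite multiplicity below $1-n^2$. We show that it has infinitely many when $\Gamma$ is a group of units of a Hermitian form. If they are written $-n^2-\nu^2$, the gaps between the numbers $\nu$ are $O(1/\log\nu)$. We prove the same for the quotient of the pseudo-hyperbolic space $\HH^{4n,3}$ by any torsion-free cocompact lattice of $\Sp(1,n)$, and for some quotients of $\HH^{8,7}$. We also show that suitable Hilbert--Maass cusp forms give eigenvalues of infinite multiplicity on congruence covers, some of them in closed form.
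\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $X$ be the anti-de Sitter space of dimension $2n+1$, realized as the quadric $|z_0|^2-|z_1|^2-\dots-|z_n|^2=1$ in $\C^{n+1}$. Its connected isometry group is $G=\SO_0(2,2n)$, and the subgroup $L=\U(1,n)$ acts on it transitively with compact stabilizers. A torsion-free cocompact lattice $\Gamma$ of $L$ therefore defines a closed Lorentzian manifold $Y=\Gamma\bs X$, called a standard quotient. The Laplacian $\Delta$ of $Y$ is not elliptic, and its eigenspaces need not be finite-dimensional.

The spectral theory of such quotients was proposed by Kobayashi and developed by Kassel and Kobayashi (\cite{KK16}, \cite{KK25}). For the manifolds above, the most precise description is due to Mehdi and Olbrich \cite[\S1.4, (D) and (F)]{MO}. The space $L^2(Y)$ has a basis of eigenfunctions, and the eigenvalues fall into three sets. The numbers $\ell^2-n^2$, for $\ell$ a positive integer, all have infinite multiplicity. A finite set of other eigenvalues lies in $(1-n^2,0)$, and these have finite multiplicity. The remaining ones form an unbounded set $B_-\subset(-\infty,1-n^2)$. Mehdi and Olbrich point out that for $n\geq2$ it is not known whether $B_-$ contains eigenvalues of infinite multiplicity, nor what its accumulation points are.

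This article is about the first of these two questions. In dimension $3$, the corresponding eigenvalues come from principal or complementary series of $\SL_2(\R)$, and a single representation supplies infinitely many eigenfunctions. For $n\geq 2$, an irreducible representation of $L$ supplies only finitely many eigenfunctions with eigenvalue below $-n^2$. Infinite multiplicity then means that infinitely many different principal series in $L^2(\Gamma\bs L)$ have exactly the same continuous parameter.

We have three aims. The first is to show that this coincidence does occur, and to give a criterion for it. The second is to locate the eigenvalues so obtained. The third is to relate them to modular forms.

To state the results, let $F\neq\Q$ be a totally real field, $v_0$ a real place of $F$, and $E$ a totally imaginary quadratic extension of $F$. Let $\frh$ be a Hermitian form on $E^{n+1}$, of signature $(1,n)$ at $v_0$ and positive definite at the other real places. One may think of $F=\Q(\sqrt2)$, $E=F(i)$ and $\frh=|z_0|^2-\sqrt2(|z_1|^2+\dots+|z_n|^2)$. The unitary group of an $\caO_E$-lattice is then a cocompact lattice of $L$. Our main result is the following (Theorem \ref{main} and Proposition \ref{examples}).

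\begin{thmI}
Let $\Gamma$ be a torsion-free subgroup of finite index in the unitary group of an $\caO_E$-lattice, and let $Y=\Gamma\bs X$. Then $B_-$ contains infinitely many eigenvalues of infinite multiplicity. More precisely, there is a constant $C$, depending only on $n$, such that for every sufficiently large $T$ some $\nu$ with $|\nu-T|\leq C/\log T$ makes $-n^2-\nu^2$ an eigenvalue of infinite multiplicity.
\end{thmI}

The group $\Gamma$ need not be a congruence subgroup. The criterion behind the theorem involves an explicit finite set $Z$ of algebraic points of $Y$: if an eigenfunction has non-zero sum over $Z$ and its eigenvalue is not $0$, then that eigenvalue has infinite multiplicity. The same statements hold, with $2n+1$ in place of $n$, for the quotient of $\HH^{4n,3}$ by \emph{any} torsion-free cocompact lattice of $\Sp(1,n)$. They also hold for a class of quotients of $\HH^{8,7}$.

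For the relation with modular forms, the statement is as follows (Theorem \ref{maass}).

\begin{thmI}
Let $\pi$ be a unitary cuspidal representation of $\GL_2(\A_F)$ which is a discrete series of weight $n+1$ at the real places other than $v_0$. Suppose that $\pi_{v_0}$ restricts to an irreducible principal or complementary series of $\SL_2(\R)$, with weights congruent to $n+1$ modulo $2$ and Laplace eigenvalue $\frac14+r^2$. Then $-n^2-4r^2$ is an eigenvalue of infinite multiplicity on a congruence cover of $Y$.
\end{thmI}

Dihedral forms then give such eigenvalues in closed form, and these are dense in $(-\infty,-n^2]$ as the cover varies (Corollary \ref{explicit}).

The proofs rest on one observation. The group $\Gamma$ is contained in a lattice $\Lambda$ of the larger group $G$. This lattice does not act on $Y$, and its action on $X$ is ergodic. Nevertheless it has a discrete orbit in $X$, and we decompose the counting measure of that orbit into $\Lambda$-invariant eigendistributions. By ergodicity, none of them is smooth unless it is constant. On the other hand, an eigendistribution on $Y$ is smooth whenever its eigenvalue has finite multiplicity.

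Several ingredients come from earlier work. Eigendistributions on $Y$ are built from invariant distribution vectors in \cite[\S1.3]{MO}. The passage between discrete orbits on $G/H$ and periods on $\Lambda\bs G$ is that of Duke, Rudnick and Sarnak \cite{DRS}. Sums over special points were used by Rudnick and Sarnak \cite{RuS} to single out theta lifts. Spectral windows of width $1/\log T$ go back to B\'erard \cite{Be}, and our period computation is of the kind made by Oda \cite{Od} and by Rallis and Schiffmann \cite{RaS}.

We do not obtain a complete description of $B_-$. Our method needs the lattice $\Lambda$. In particular, it leaves open the non-arithmetic lattices of $\U(1,n)$ and those defined by non-commutative division algebras. We do not prove that all eigenvalues of infinite multiplicity in $B_-$ arise as above, and we do not study accumulation points for a fixed $Y$.

Here is how the article is organized. Section \ref{gen} fixes the notation for the three families of spaces and recalls why finite multiplicity implies smoothness. In Section \ref{rat} we define rational lattices and construct $\Lambda$. The results are stated in Section \ref{state}. Section \ref{red} contains the reduction to periods on $\Lambda\bs G$, on which everything else depends. Theorem \ref{main} is proved in Section \ref{proofmain}. Adelic arguments appear only in the last two sections: Section \ref{theta} computes a period of a theta lift, and Section \ref{proofmaass} deduces Theorem \ref{maass} and its corollary.

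We end the introduction with a consequence in Riemannian geometry. The manifold $Y$ is a circle bundle over a compact ball quotient $M$. Functions of weight $k$ along the fibres are sections of the $k$-th power of a Hermitian line bundle with connection, and $\Delta$ acts on them as $k^2-\nabla^*\nabla$. Each $\nu$ of the first theorem therefore has the property that $k^2+n^2+\nu^2$ is an eigenvalue of the magnetic Laplacian $\nabla^*\nabla$ for infinitely many $k$. Such exact formulas are familiar for the Landau levels, which lie below $k^2+n^2$. On these ball quotients they also occur above that threshold.

\section{Generalities and notation}\label{gen}

\subsection{The spaces}
Let $V_\R$ be a real vector space with a quadratic form $Q$ having $a$ positive and $b$ negative squares. Put
\[
m=a+b,\qquad \rho=\frac m2-1,\qquad X=\{x\in V_\R:\ Q(x)=1\},\qquad G=\SO_0(Q).
\]
We give $X$ the metric induced by $-Q$, and write $\Delta=\operatorname{div}\operatorname{grad}$. We consider three cases, with $n\geq2$:
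\[
\begin{array}{c|c|c|c|c|c}
 & X & (a,b) & L & L_0 & \rho\\ \hline
\text{(A)} & \mathrm{AdS}^{2n+1} & (2,2n) & \U(1,n) & \U(n) & n\\
\text{(B)} & \HH^{4n,3} & (4,4n) & \Sp(1,n) & \Sp(n) & 2n+1\\
\text{(C)} & \HH^{8,7} & (8,8) & \Spin(1,8) & \Spin(7) & 7
\end{array}
\]
The group $L$ is embedded in $G$ by its standard representation in the first two cases, and by its spin representation in the third. It acts transitively on $X$, and the stabilizer of a point $x_0$ is the compact group $L_0$ (see \cite{KY}).

In all three cases $G$ is simple with finite centre. The stabilizer $H\simeq\SO_0(a-1,b)$ of $x_0$ in $G$ is unimodular and non-compact. We let $\Omega$ be the Casimir element of $G$ for the form $\frac12\operatorname{tr}(Z_1Z_2)$. It acts on $X=G/H$ as $\Delta$.

\subsection{The Laplacian}
Write $V_\R=V_+\oplus V_-$, with $Q$ positive on $V_+$ and negative on $V_-$. We choose this decomposition so that $x_0\in V_+$ and so that it induces a Cartan decomposition $\frl=\frk\oplus\frp$. The corresponding maximal compact subgroup $K$ of $L$ contains $L_0$. Let $\frv$ be an $L_0$-stable complement of $\frl_0$ in $\frk$. The map $Z\mapsto Zx_0$ identifies $\frp$ with $V_-$ and $\frv$ with $V_+\cap x_0^\perp$. These identifications give Euclidean structures on $\frp$ and $\frv$.

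Let $\Omega_\frp$ and $\Omega_\frv$ be the sums of the squares of orthonormal bases. They act on $C^\infty(X)=C^\infty(L)^{L_0}$ by right differentiation.

\begin{lem}\label{commute}
One has $\Delta=\Omega_\frp-\Omega_\frv$. The operator $P=-\Omega_\frp-\Omega_\frv$ is elliptic, symmetric and $L$-invariant, and it commutes with $\Delta$.
\end{lem}

\begin{proof}
The operators $\Delta$ and $\Omega_\frp-\Omega_\frv$ are real and symmetric, have the same principal symbol, and kill the constants. Hence they are equal. The representation of $L_0$ on $\frp$ is $\C^n$, $\HH^n$ or the spin representation $\R^8$, and is irreducible. So the Euclidean structure of $\frp$ is proportional to the Killing form, and $\Omega_\frp$ commutes with $\frk$. In particular it commutes with $\Omega_\frv$.
\end{proof}

The symmetric space $\D=L/K$, with the metric coming from $\frp$, has rank one and dimension $b$. For a unit vector of $\frp$, the positive restricted roots take the values $1$ and $2$, with multiplicities $b-a$ and $a-1$. Their half-sum is therefore $\rho$. On functions pulled back by the projection $p:X\to\D$, the operator $\Delta$ is the Laplace--Beltrami operator of $\D$.

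\subsection{Eigenvalues and eigendistributions}
Let $\Gamma$ be a torsion-free cocompact lattice of $L$, and put $Y=\Gamma\bs X$ and $M=\Gamma\bs\D$. Both are closed manifolds. The eigenspaces of $P$ on $Y$ are finite-dimensional and stable under $\Delta$. So $L^2(Y)$ has an orthonormal basis $(e_j)$ of smooth joint eigenfunctions, say $\Delta e_j=\mu_je_j$. The \emph{multiplicity} of a real number $\mu$ is the number of $j$ with $\mu_j=\mu$. It is the dimension of the $\mu$-eigenspace in $L^2(Y)$.

\begin{lem}\label{smooth}
Let $u$ be a distribution on $Y$ with $\Delta u=\mu u$. If the multiplicity of $\mu$ is finite, possibly zero, then $u$ is smooth.
\end{lem}

\begin{proof}
Since $P$ is elliptic, $u=\sum_j\langle u,e_j\rangle e_j$ in the sense of distributions. Since $\Delta$ is symmetric, $\langle u,e_j\rangle=0$ unless $\mu_j=\mu$. The sum is thus finite.
\end{proof}

\section{Rational lattices}\label{rat}

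Let $F\neq\Q$ be a totally real field with a real place $v_0$. An \emph{admissible $F$-form} of $(V_\R,Q)$ is a quadratic space $(V,Q)$ over $F$ whose completion at $v_0$ is $(V_\R,Q)$, and which is positive definite at the other real places. Such a space is anisotropic. It represents $1$, by the Hasse--Minkowski theorem, and we always take $x_0\in V$.

Let $\Lambda_0$ be the stabilizer in $G$ of an $\caO_F$-lattice of $V$. The spaces $V$ and $x_0^\perp$ are anisotropic. So by \cite{BHC}, $\Lambda_0$ is a cocompact lattice of $G$, and $\Lambda_0\cap H$ is a cocompact lattice of $H$. The same then holds for every subgroup of $G$ commensurable with $\Lambda_0$.

\begin{defi}
A torsion-free cocompact lattice $\Gamma$ of $L$ is \emph{rational} if, for some admissible $F$-form, $\Gamma$ commensurates $\Lambda_0$ and $\Gamma\cap\Lambda_0$ has finite index in $\Gamma$.
\end{defi}

\begin{lem}\label{Lambda}
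A rational lattice $\Gamma$ is contained in a subgroup $\Lambda$ of $G$ commensurable with $\Lambda_0$.
\end{lem}

\begin{proof}
The group $\gamma\Lambda_0\gamma^{-1}$ depends only on the class of $\gamma$ in the finite set $\Gamma/(\Gamma\cap\Lambda_0)$. Hence $\Lambda_1=\bigcap_{\gamma\in\Gamma}\gamma\Lambda_0\gamma^{-1}$ has finite index in $\Lambda_0$, and $\Gamma\cap\Lambda_1$ has finite index in $\Gamma$. As $\Gamma$ normalizes $\Lambda_1$, we may take $\Lambda=\Gamma\Lambda_1$.
\end{proof}

\begin{prop}\label{examples}
The following torsion-free cocompact lattices are rational.

$(i)$ In case \textup{(A)}, those contained in $\U(\frh)(F)$ and commensurable with the unitary group of an $\caO_E$-lattice, where $\frh$ is as in the introduction.

$(ii)$ In case \textup{(B)}, all of them.

$(iii)$ In case \textup{(C)}, the arithmetic subgroups of $\Spin(q)(F)$, where $F\neq\Q$ and $q$ is a form in nine variables, of signature $(8,1)$ at $v_0$, definite at the other real places, whose even Clifford algebra is split. An example is $q=\langle1,\dots,1,-\sqrt2\rangle$ over $\Q(\sqrt2)$.
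\end{prop}

\begin{proof}
For $(i)$, take $V=E^{n+1}$ and $Q(x)=\frh(x,x)$. Then $\U(\frh)(F)\subset\SO(V)(F)$, and the latter group commensurates $\Lambda_0$.

For $(ii)$, the lattice $\Gamma$ is arithmetic, by the theorems of Corlette \cite{Co} and of Gromov and Schoen \cite{GS}. By the classification of arithmetic groups \cite[Chapter 18]{WM}, it is commensurable with the unit group $\Gamma_0$ of a Hermitian form $\frh$ on $V=D^{n+1}$. Here $D$ is a totally definite quaternion algebra over a totally real field $F$, and $\frh$ is definite away from $v_0$. After scaling $\frh$, the form $Q(x)=\frh(x,x)$ is positive definite at those places. If $F$ were $\Q$, then $Q$ would be isotropic by Meyer's theorem, and $\Gamma$ would not be cocompact. So $(V,Q)$ is admissible, and $\Gamma\cap\Lambda_0$ has finite index in $\Gamma$.

Each $\gamma\in\Gamma$ normalizes a subgroup of finite index in $\Gamma_0$. Such a subgroup is Zariski dense, so it spans $M_{n+1}(D)$ over $F$. By the Skolem--Noether theorem, $\gamma=cg$ with $c\in\R^\times$ and $g\in\GL_{n+1}(D)$. Then $g$ is an $F$-rational similitude of $Q$, and $\gamma$ commensurates $\Lambda_0$.

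For $(iii)$, the hypothesis on the Clifford algebra says that the spin representation is defined over $F$. Its invariant quadratic form is unique up to a scalar, so it is defined over $F$ too. This form has signature $(8,8)$ at $v_0$ and is definite at the other real places. A multiple of it is admissible, and we conclude as in $(i)$. In the example, the even Clifford algebra is the Clifford algebra of a multiple of $\langle1,\dots,1\rangle$ in eight variables. It is split because that form is a $3$-fold Pfister form.
\end{proof}

\section{The eigenvalues of infinite multiplicity}\label{state}

In this section $\Gamma$ is a rational lattice, in any of the three cases, and $\Lambda$ is as in Lemma \ref{Lambda}. We put $Z=\Gamma\bs\Lambda x_0\subset Y$. We shall see in Section \ref{red} that this set is finite. Let $\caN(Y)$ be the set of real $\nu\geq0$ for which $-\rho^2-\nu^2$ is an eigenvalue of infinite multiplicity.

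\begin{thm}\label{main}
$(i)$ Let $u\in C^\infty(Y)$ satisfy $\Delta u=\mu u$ with $\mu\neq0$. If $\sum_{z\in Z}u(z)\neq0$, then $\mu$ has infinite multiplicity.

$(ii)$ There is a constant $C$, depending only on $X$, such that for all sufficiently large $T$,
\[
\caN(Y)\cap\Big[T-\frac C{\log T},\ T+\frac C{\log T}\Big]\neq\emptyset .
\]
In particular, $\caN(Y)\cap[0,T]$ has at least $cT\log T$ elements for large $T$, with $c>0$.
\end{thm}

We supplement this with a source of such eigenvalues. A \emph{congruence cover} of $Y$ is a quotient $(\Gamma\cap\Lambda')\bs X$, where $\Lambda'$ is a principal congruence subgroup of $\Lambda_0$. We write $\A$ for the ad\`eles of $F$.

\begin{thm}\label{maass}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_2(\A)$ satisfying the following conditions.

$(a)$ At each real place $v\neq v_0$, $\pi_v$ is a discrete series of weight $m/2$.

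$(b)$ The restriction of $\pi_{v_0}$ to $\SL_2(\R)$ is an irreducible principal or complementary series, with weights congruent to $m/2$ modulo $2$ and Laplace eigenvalue $\frac14+r^2$.

\noindent Then $-\rho^2-4r^2$ is an eigenvalue of infinite multiplicity on some congruence cover of $Y$.
\end{thm}

Let $F'/F$ be a quadratic extension which is split at $v_0$ and complex at the other real places. Its units of relative norm $1$ form a group of rank one. Choose such a unit $\varepsilon$ whose two images above $v_0$ are $\varepsilon_+>1$ and $\varepsilon_+^{-1}$. Choose a complex embedding above each real place $v\neq v_0$, write $e^{i\vartheta_v}$ for the image of $\varepsilon$, and put $\vartheta=\sum_{v\neq v_0}\vartheta_v$.

\begin{cor}\label{explicit}
For every $c\in\Q$ with $2\pi c\neq\rho\vartheta$, the number
\[
-\rho^2-\Big(\frac{2\pi c-\rho\vartheta}{\log\varepsilon_+}\Big)^2
\]
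is an eigenvalue of infinite multiplicity on some congruence cover of $Y$. These numbers are dense in $(-\infty,-\rho^2]$.
\end{cor}

\begin{rmk}
Suppose that $m/2$ is even. A representation $\pi$ as in Theorem \ref{maass} with $\pi_{v_0}$ in the complementary series would give an eigenvalue of infinite multiplicity in $(-\rho^2,1-\rho^2)$. So to exclude such eigenvalues on all congruence covers would prove Selberg's eigenvalue conjecture at $v_0$ for these Hilbert modular forms.
\end{rmk}

\section{A reduction result}\label{red}

In this section, $\Lambda$ is any cocompact lattice of $G$ which contains $\Gamma$ and for which $\Lambda_H=\Lambda\cap H$ is cocompact in $H$. We fix a Haar measure on $H$. For $\xi\in C^\infty(\Lambda\bs G)$ and $f\in C_c^\infty(G)$, put
\[
\caP(\xi)=\int_{\Lambda_H\bs H}\xi(h)\,dh,\qquad
f^\Lambda(g)=\sum_{\lambda\in\Lambda}f(\lambda g),\qquad
f^H(gx_0)=\int_Hf(gh)\,dh .
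\]
The maps $f\mapsto f^\Lambda$ and $f\mapsto f^H$ are onto $C^\infty(\Lambda\bs G)$ and $C_c^\infty(X)$ respectively. Since $\Omega$ is bi-invariant, $(\Omega f)^\Lambda=\Omega f^\Lambda$ and $(\Omega f)^H=\Delta f^H$. Unfolding gives
\begin{equation}\label{unfold}
\caP(f^\Lambda)=\sum_{\lambda\in\Lambda/\Lambda_H}\int_Hf(\lambda h)\,dh=\sum_{x\in\Lambda x_0}f^H(x).
\end{equation}
The left side is finite for every $f\geq0$. So the orbit $\Lambda x_0$ is locally finite, and its image $Z$ in the compact manifold $Y$ is finite. Let $S=\sum_{x\in\Lambda x_0}\delta_x$ be its counting measure.

On the compact manifold $\Lambda\bs G$, the operator $\Omega$ commutes with an elliptic operator, namely the sum of the squares of an orthonormal basis adapted to a Cartan decomposition of $G$. Thus $L^2(\Lambda\bs G)$ is the Hilbert sum of countably many eigenspaces of $\Omega$. Let $\Pi_\mu$ be the projector onto the eigenspace for $\mu$, taken to be zero if $\mu$ is not an eigenvalue. It commutes with right translations by $G$. Expanding in a basis of joint eigenfunctions, one sees that $\Pi_\mu$ is continuous on $C^\infty(\Lambda\bs G)$, and that $\sum_\mu\Pi_\mu\xi$ converges absolutely to $\xi$ in every $C^k$-norm when $\xi$ is smooth.

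\begin{lem}\label{decomp}
The formula $S_\mu(f^H)=\caP(\Pi_\mu f^\Lambda)$ defines a $\Lambda$-invariant distribution $S_\mu$ on $X$. One has $\Delta S_\mu=\mu S_\mu$, and $S=\sum_\mu S_\mu$ in the sense of distributions.
\end{lem}

\begin{proof}
Consider the distribution $f\mapsto\caP(\Pi_\mu f^\Lambda)$ on $G$. It is right $H$-invariant, because $\caP$ is $H$-invariant and $\Pi_\mu$ commutes with right translations. As $H$ is unimodular, it factors through $f\mapsto f^H$. It is left $\Lambda$-invariant, because $f^\Lambda$ is unchanged when $f$ is translated on the left by $\Lambda$. The eigenvalue equation follows from $\Pi_\mu\Omega=\mu\Pi_\mu$, and the last assertion follows from \eqref{unfold}.
\end{proof}

\begin{prop}\label{reduction}
Let $\mu\neq0$. If $S_\mu\neq0$, then $\mu$ is an eigenvalue of infinite multiplicity on $Y$. This is the case if there is $\xi\in C^\infty(\Lambda\bs G)$ with $\Omega\xi=\mu\xi$ and $\caP(\xi)\neq0$.
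\end{prop}

\begin{proof}
Since $\Gamma\subset\Lambda$, the distribution $S_\mu$ descends to an eigendistribution on $Y$. Suppose that the multiplicity of $\mu$ is finite. By Lemma \ref{smooth}, $S_\mu$ is a smooth function on $X$. It is $\Lambda$-invariant, so it defines a continuous $H$-invariant function on $\Lambda\bs G$. The group $G$ is simple with finite centre, and $H$ is closed and non-compact. By Moore's theorem \cite{Mo}, $H$ acts ergodically on $\Lambda\bs G$. So $S_\mu$ is constant, and $\mu S_\mu=\Delta S_\mu=0$. This contradicts the hypothesis.

For the second assertion, write $\xi=f^\Lambda$. Then $S_\mu(f^H)=\caP(\xi)\neq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Part $(i)$}
We regard $S$ and the $S_\mu$ as distributions on $Y$. The identity of Lemma \ref{decomp} remains true there, since a smooth function on $Y$ is the sum of the $\Gamma$-translates of a function in $C_c^\infty(X)$. Hence
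\[
0\neq\sum_{z\in Z}u(z)=S(u)=\sum_{\mu'}S_{\mu'}(u).
\]
For each $\mu'$ we have $\mu'S_{\mu'}(u)=S_{\mu'}(\Delta u)=\mu S_{\mu'}(u)$. So only the term $\mu'=\mu$ can be non-zero. Thus $S_\mu\neq0$, and Proposition \ref{reduction} applies.

\subsection{Part $(ii)$}
We apply $(i)$ to functions coming from $M$. The image in $M$ of the counting measure of $Z$ is $\zeta=\sum_iw_i\delta_{z_i}$, where the $z_i$ are finitely many distinct points and the $w_i$ are positive integers. Let $(u_j)$ be an orthonormal basis of real eigenfunctions on $M$, with eigenvalues $-\rho^2-t_j^2$. All but finitely many $t_j$ are real and non-negative, and the others lie in $i(0,\rho]$. By $(i)$, a real $t_j$ with $\zeta(u_j)\neq0$ belongs to $\caN(Y)$.

We use the following facts on spherical analysis on $\D$, for which see \cite{Ko}. An even Paley--Wiener function $h$ of exponential type $R$ is the spherical transform of a smooth radial function $\kappa$ supported in the ball of radius $R$. It is given by
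\[
\kappa(s)=c_0\int_0^\infty h(t)\,\Phi_t(s)\,|\mathbf c(t)|^{-2}\,dt ,
\]
where $c_0>0$ and $\Phi_t$ is the spherical function. The density $|\mathbf c(t)|^{-2}$ is even and continuous, and it is asymptotic to a positive multiple of $|t|^{b-1}$. For real $t$ one has $|\Phi_t|\leq1$. For fixed $s_0>0$, the Harish-Chandra expansion gives $|\Phi_t(s)|\ll t^{-(b-1)/2}$, uniformly in $t\geq1$ and $s\geq s_0$.

Choose a non-zero real even function $k$ whose Fourier transform is smooth and supported in $[-\frac12,\frac12]$. Choose $A$ so large that $h_0(t)=(A^2-t^2)k(t)^2$ has positive integral. Then $h_0$ is an even Paley--Wiener function of type $1$, and $h_0(t)\leq0$ for real $t$ with $|t|\geq A$. For large $T$, put
\[
R=\frac{\log T}{8\rho},\qquad h(t)=h_0(R(t-T))+h_0(R(t+T)).
\]
With $\tilde z_i\in\D$ a lift of $z_i$, the pre-trace formula on $M$ reads
\begin{equation}\label{pretrace}
\sum_jh(t_j)\,\zeta(u_j)^2=\sum_{i,i'}w_iw_{i'}\sum_{\gamma\in\Gamma}\kappa\big(\operatorname{dist}(\tilde z_i,\gamma\tilde z_{i'})\big).
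\end{equation}

The terms on the right with $i=i'$ and $\gamma=1$ contribute $\kappa(0)\sum_iw_i^2$. By dominated convergence, $\kappa(0)$ is asymptotic to a positive multiple of $T^{b-1}/R$. In all other terms, the distance is at least some $s_0>0$ independent of $T$, so each of them is $O(T^{(b-1)/2})$. The number of non-zero terms is $O(e^{2\rho R})=O(T^{1/4})$. On the left, the non-real $t_j$ contribute $O(e^{\rho R})=O(T^{1/8})$.

Since $b\geq4$, it follows that for large $T$ the real $t_j$ make a positive contribution to \eqref{pretrace}. So there is a real $t_j\geq0$ with $\zeta(u_j)\neq0$ and $h(t_j)>0$. As $R(t_j+T)\geq A$, this forces $h_0(R(t_j-T))>0$. Hence $|t_j-T|<A/R$, which proves $(ii)$ with $C=8\rho A$. \qed

\section{A period of a theta lift}\label{theta}

\subsection{The Weil representation}
Let $\psi$ be the standard character of $\A/F$, so that $\psi_v(s)=e^{2\pi is}$ at the real places. In $\SL_2$, put
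\[
n(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
d(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Let $\mathsf N$ be the group of the $n(s)$, and let $\mathsf B$ be the upper triangular subgroup. For an $F$-group $J$ we write $[J]=J(F)\bs J(\A)$.

As $m$ is even, $\SL_2(\A)$ acts on the Schwartz--Bruhat space of $V\otimes\A$ by the Weil representation $\omega$. One has
\[
\omega(n(s))\varphi(y)=\psi(sQ(y))\varphi(y),\qquad
\omega(d(t))\varphi(y)=\chi_V(t)|t|^{m/2}\varphi(ty),
\]
where $\chi_V$ is a quadratic character, and $w$ acts by a multiple of the Fourier transform. For a cusp form $f$ in $\pi$ and $h\in\Or(V)(\A)$, put
\[
\Theta_{f,\varphi}(h)=\int_{[\SL_2]}\ \sum_{y\in V}\omega(g)\varphi(h^{-1}y)\ \overline{f(g)}\,dg .
\]

\begin{lem}\label{casimir}
At the place $v_0$, one has $\Omega\,\Theta_{f,\varphi}=(-\rho^2-4r^2)\,\Theta_{f,\varphi}$.
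\end{lem}

\begin{proof}
Let $\caE$ be the Euler operator on $V_\R$, and let $\square$ be the flat Laplacian of $Q$. Then $\Omega$ acts on functions on $V_\R$ as $\caE(\caE+m-2)-Q\square$. The standard basis $\mathbf h,\mathbf e,\mathbf f$ of $\mathfrak{sl}_2$ acts by $\caE+\frac m2$, $2\pi iQ$ and $\frac i{8\pi}\square$. So the Casimir element $\mathbf h^2-2\mathbf h+4\mathbf e\mathbf f$ acts as $\Omega+\rho^2-1$. On $\pi_{v_0}$ it acts by the real number $-1-4r^2$. The lemma follows by integration by parts.
\end{proof}

\subsection{The period}
Put $V'=x_0^\perp$, so that $V=Fx_0\oplus V'$ and $Q(x_0)=1$.

\begin{prop}\label{period}
Let $\pi$ be as in Theorem \ref{maass}. There are $f\in\pi$ and $\varphi=\otimes_v\varphi_v$, with $\varphi_v=e^{-2\pi Q}$ at the real places $v\neq v_0$, such that
\[
\int_{[\Or(V')]}\Theta_{f,\varphi}(h)\,dh\neq0 .
\]
\end{prop}

\begin{proof}
We take $f$ to be a pure tensor, with $\psi$-Whittaker function $W=\prod_vW_v$. We take $\varphi$ of the form $\varphi_1\otimes\varphi_2$ with respect to $V=Fx_0\oplus V'$. On $\Or(V')(\A)$, the theta kernel is then the product of the theta series $\theta_1(g)$ of $\varphi_1$ and the theta kernel of $\varphi_2$. Each factor is a function on the metaplectic cover.

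The space $V'$ is anisotropic, of dimension $m-1>4$. So the Siegel--Weil formula holds in Weil's convergent range \cite[Th\'eor\`eme 5]{We}. It says that the mean of the second factor over $[\Or(V')]$ is the absolutely convergent Eisenstein series
\[
\sum_{\gamma\in\mathsf B(F)\bs\SL_2(F)}\omega(\gamma g)\varphi_2(0).
\]
Since $f$ decreases rapidly, we may unfold this series. Up to a positive constant, the period becomes
\[
\int_{\mathsf B(F)\bs\SL_2(\A)}\theta_1(g)\,\omega(g)\varphi_2(0)\,\overline{f(g)}\,dg .
\]
We integrate over $[\mathsf N]$ first. The term of $\theta_1$ indexed by $tx_0$ picks out the Fourier coefficient of $f$ of index $t^2$. This coefficient is $0$ for $t=0$, and it is $W(d(t)g)$ for $t\neq 0$. Moreover $\omega(g)\varphi(tx_0)=\omega(d(t)g)\varphi(x_0)$ for $t\in F^\times$. Unfolding the sum over $t$, we obtain
\begin{equation}\label{euler}
\prod_vI_v,\qquad I_v=\int_{\mathsf N(F_v)\bs\SL_2(F_v)}\omega(g)\varphi_v(x_0)\,\overline{W_v(g)}\,dg ,
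\end{equation}
provided that the product of the integrals of the absolute values converges. We now choose local data for which this holds and for which no $I_v$ vanishes.

\smallskip
\emph{Unramified places.} Outside a finite set $\Sigma$ of places, we take for $\varphi_v$ the characteristic function of a self-dual lattice containing $x_0$. We take for $W_v$ the spherical function with $W_v(1)=1$. Let $\varpi$ be a uniformizer and $q_v$ the order of the residue field. The Iwasawa decomposition gives
\[
I_v=\sum_{j\geq0}\chi_V(\varpi)^jq_v^{-j(m/2-2)}\,\overline{W_v(d(\varpi^j))}.
\]
The Satake parameters of $\pi_v$ have absolute value at most $q_v^{1/4}$, by \cite{GJ}. So $|W_v(d(\varpi^j))|\leq(2j+1)q_v^{-j/2}$, and the $j$-th term is at most $(2j+1)q_v^{-j(\rho-1/2)}$ in absolute value. As $\rho\geq2$, the terms with $j\geq1$ contribute $O(q_v^{-3/2})$. The product over $v\notin\Sigma$ therefore converges absolutely, and it is non-zero once $\Sigma$ is large enough.

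\smallskip
\emph{Finite places in $\Sigma$.} Choose $W_v$ with $W_v(w)\neq0$. The elements $d(t)wn(s)$ fill a subset of full measure of $\mathsf N(F_v)\bs\SL_2(F_v)$, on which the measure is $|t|^{-2}d^\times t\,ds$. Up to a non-zero constant,
\[
\omega(d(t)wn(s))\varphi_v(x_0)=\chi_V(t)|t|^{m/2}\alpha(t,s)\beta(s),
\]
where
\[
\alpha(t,s)=\int_{F_v}\varphi_{1,v}(yx_0)\,\psi_v(sy^2+2ty)\,dy,\qquad
\beta(s)=\int_{V'_v}\varphi_{2,v}(y)\,\psi_v(sQ(y))\,dy .
\]
The space $V'_v$ has dimension at least $5$, so it is isotropic, and $Q:V'_v\setminus\{0\}\to F_v$ is a surjective submersion. Integration along its fibres is thus onto $C_c^\infty(F_v)$. Consequently $\beta$ can be any element of $C_c^\infty(F_v)$.

Choose $\varphi_{1,v}$ so that $\alpha(\cdot,0)$ is the characteristic function of a small neighbourhood of $1$. For all sufficiently small $s$ we have $\alpha(t,s)=\alpha(t,0)$. Choose $\varphi_{2,v}$ so that $\beta$ is the characteristic function of a still smaller neighbourhood of $0$. The integrand of $I_v$ is then a non-zero constant on a compact open set, and zero almost everywhere else. Hence $I_v\neq0$.

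\smallskip
\emph{Real places $v\neq v_0$.} The Gaussian $\varphi_v=e^{-2\pi Q}$ has weight $m/2$. Take for $W_v$ the Whittaker function of the vector of weight $m/2$ in $\pi_v$. At $d(\sqrt y)$, both functions in the integrand are equal to $y^{m/4}e^{-2\pi y}$, up to a non-zero constant. So $I_v$ is a non-zero multiple of $\int_0^\infty y^{m/2-2}e^{-4\pi y}\,dy$.

\smallskip
\emph{The place $v_0$.} For $y=y_++y_-$ in $V_+\oplus V_-$, put $\varphi_{v_0}(y)=e^{-2\pi(Q(y_+)-Q(y_-))}$. This vector has weight $l=(a-b)/2$. Since $b$ is even, $l\equiv m/2$ modulo $2$, so $\pi_{v_0}$ has a vector of weight $l$. Its Whittaker function does not vanish identically on $\SL_2(\R)$, because $\pi_{v_0}$ is irreducible under that group. At $d(\sqrt y)$ it is therefore a non-zero multiple of the classical Whittaker function $W_{l/2,ir}(4\pi y)$, which is real. By \cite[7.621.11]{GR}, $I_{v_0}$ is a non-zero multiple of
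\[
\int_0^\infty y^{m/4-2}e^{-y/2}\,W_{l/2,ir}(y)\,dy=\frac{\Gamma(\frac\rho2+ir)\,\Gamma(\frac\rho2-ir)}{\Gamma(\frac b2)} .
\]
The integral converges absolutely, since $|\operatorname{Im}r|<\frac12<\frac\rho2$, and its value is not zero.

\smallskip
Each $\varphi_v$ chosen above is a product $\varphi_{1,v}\otimes\varphi_{2,v}$, as required. So \eqref{euler} is valid and non-zero.
\end{proof}

\section{Proof of Theorem \ref{maass} and Corollary \ref{explicit}}\label{proofmaass}

\subsection{The theorem}
Take $f$ and $\varphi$ as in Proposition \ref{period}, and put $\mu=-\rho^2-4r^2$. Since $4r^2>-1$, we have $\mu<0$.

The function $\Theta_{f,\varphi}$ is right invariant under $\Or(V_v)$ for each real $v\neq v_0$, and under a compact open subgroup of the finite adelic points. The quotient of $[\Or(V')]$ by the corresponding compact subgroup of $\Or(V')(\A)$ is a finite union of compact orbits of $H$, which is the identity component of $\Or(V'_{v_0})$. The mean of $\Theta_{f,\varphi}$ over one of these orbits is non-zero. As $H$ is normal in $\Or(V')(\A)$, that orbit is the image of $Hh'$ for some $h'\in\Or(V')(\A)$. Put
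\[
\xi(g)=\Theta_{f,\varphi}(gh'),\qquad g\in G .
\]
This is the restriction to $G$ of the theta lift formed with the translate of $\varphi$ by $h'$. It is smooth and left invariant under a principal congruence subgroup $\Lambda'$ of $\Lambda_0$. By Lemma \ref{casimir} it satisfies $\Omega\xi=\mu\xi$, and by the choice of $h'$ its integral over $(\Lambda'\cap H)\bs H$ is non-zero. Proposition \ref{reduction}, applied to $\Gamma\cap\Lambda'\subset\Lambda'$, shows that $\mu$ has infinite multiplicity on $(\Gamma\cap\Lambda')\bs X$. \qed

\subsection{The corollary}
Put $r=(2\pi c-\rho\vartheta)/(2\log\varepsilon_+)$, which is real and non-zero. Define a unitary character $\eta_\infty$ of $(F'\otimes_\Q\R)^\times$ as follows. Above $v_0$ it is
\[
(y_+,y_-)\mapsto\operatorname{sgn}(y_+)^{m/2}\,|y_+|^{ir}\,|y_-|^{-ir},
\]
and at each complex place it is $z\mapsto(z/|z|)^\rho$.

This character is trivial on the totally positive units of $F$, and $\eta_\infty(\varepsilon)=e^{2\pi ic}$ is a root of unity. These units and $\varepsilon$ generate a subgroup of finite index in $\caO_{F'}^\times$, so $\eta_\infty$ is trivial on a subgroup of finite index. By Chevalley's theorem \cite{Ch}, it is trivial on a congruence subgroup of the units. Hence it is the archimedean component of a unitary Hecke character $\eta$ of $F'$.

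Since $\rho\neq0$, the character $\eta$ is not Galois invariant, and its automorphic induction $\pi$ is cuspidal \cite[\S12]{JL}. At a real place $v\neq v_0$, $\pi_v$ is the discrete series of weight $\rho+1=m/2$. At $v_0$, it is induced from $\operatorname{sgn}^{m/2}|\cdot|^{ir}$ and $|\cdot|^{-ir}$. It remains irreducible on $\SL_2(\R)$ because $r$ is real and non-zero. Theorem \ref{maass} now gives the eigenvalue $-\rho^2-4r^2$. The density assertion is clear. \qed

\end{document}
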